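\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tto}{\Rightarrow}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\pview}[1]{\ulcorner #1\urcorner}
\newtheorem{lemma}{\textsc{Lemma}}
\newtheorem{theorem}{\textsc{Theorem}}
\newtheorem{corollary}{\textsc{Corollary}}
\newtheorem{definition}{\textsc{Definition}}
\newtheorem{proposition}{\textsc{Proposition}}

\begin{document}
\title{A short proof of the bound on the length of interactions\\ in arena games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clairambault bounded the length of interactions between bounded strategies by a tower of exponentials, through a rewriting rule on trees of natural numbers. We give a short, self-contained proof of his theorem, with the same constants. We modify the rule so that it discards the calling tree whenever it follows an edge of label at most $r$. Lengths are then subadditive across such an edge, and a single induction shows that lowering $r$ by one costs at most one exponential. No derivation system, substitution lemma or cut elimination is needed.
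\end{abstract}

\section{Introduction}

An interaction between two strategies in Hyland--Ong games \cite{HO} records the execution of a higher-order program, so a bound on its length is a bound on running time. Clairambault \cite{C11} obtained such a bound for all strategies whose views have bounded length. He simulated interactions by a reduction on labelled trees, called \emph{agents}, and proved that
\[
N(a)\le 2_{depth(a)-1}^{\,max(a)|a|-1}
\qquad\text{and}\qquad
N_d(n,p)\le 2_{d-2}^{\,n(p+1)} .
\]
Here $2_0^x=x$ and $2_{k+1}^x=2^{2_k^x}$. The number $N(a)$ is the maximal length of a reduction from the agent $a$, and $N_d(n,p)$ is the maximal length of a visible pointer structure of depth at most $d$ between players of sizes $n$ and $p$. Definitions are given below.

The difficulty lies in the shape of the reduction. A step enters a subtree and hands it a copy of the whole calling tree, so control can return to the caller many times. We make this impossible for small edge labels: in the relation $\to_r$, a step along an edge of label at most $r$ throws the caller away. For large $r$, lengths are easy to compute. For $r=1$, the relation simulates the original reduction. In between, a step of $\to_r$ either is a step of $\to_{r+1}$, or leads to a tree whose cost is at most the sum of the costs of two $\to_{r+1}$-reducts. This doubling is the source of each exponential.

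\paragraph{Outline.}
Section 2 fixes the vocabulary of games. Section 3 passes from interactions to agents, by an explicit formula for the agent attached to each move. Section 4 introduces the relations $\to_r$ and proves the theorem. No earlier result is used without proof.

\paragraph{Related works.}
Agents, their reduction and the plan of simulating interactions by them are due to Clairambault \cite{C11}. His proof adapts the method of Schwichtenberg and Beckmann \cite{S,B}. It introduces a derivability predicate with two parameters and agents with holes, and it rests on three substitution lemmas and two cut elimination lemmas. The journal version \cite{C15} also proceeds by substitution and cut elimination. Aschieri \cite{A} obtains finer bounds by a different and longer analysis, based on backtracking levels.

We keep from \cite{S,B,C11} the principle of paying one exponential per level. Our \textsc{Skip} rule corresponds to a premise of the rule \textsc{Red} of \cite{C11}, and Lemma~\ref{top} has the arithmetic of the main substitution lemma there. That paper also observes that a reduction never comes back across an edge of label $1$, and uses this to save the last exponential. A similar property of ground type arguments is used to lower the order of grammars \cite{AK,P}. Our contribution is to change the reduction so that this observation holds at every level. The description of views in Section 3 is Coquand's \cite{Co}.

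\section{Arena games}

\subsection{Arenas and plays}

An \textbf{arena} is a directed graph of \emph{moves}, each belonging to Opponent ($O$) or Player ($P$), with some $O$-moves declared \emph{initial}. An edge joins moves of different owners, and we say that its source \emph{enables} its target. The \textbf{depth} of an arena is the largest number of edges on a path starting at an initial move. The arena $A\tto B$ is the disjoint union of $A$, with owners exchanged, and $B$. Its initial moves are those of $B$, and they enable the initial moves of $A$.

In a \textbf{justified sequence}, each move either points to an earlier move that enables it, or is initial and has no pointer. A \textbf{play} is a justified sequence in which $O$ and $P$ alternate. Its \textbf{$P$-view} is given by three clauses:
\begin{itemize}
\item $\pview{s\,x}=\pview{s}\,x$ if $x$ is a $P$-move;
\item $\pview{s\,x\,s'\,y}=\pview{s}\,x\,y$ if $y$ is an $O$-move pointing to $x$;
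\item $\pview{s\,x}=x$ if $x$ has no pointer.
\end{itemize}
The \textbf{$O$-view} is given by the first two clauses with $O$ and $P$ exchanged, the empty play having an empty view.

\subsection{Strategies and interactions}

A \textbf{strategy} is a set of plays of even length, closed under prefixes of even length. It is \textbf{bounded of size at most $n$} if, for each of its plays $s\,x$, the move $x$ points into $\pview{s}$ and $\pview{s\,x}$ has length at most $2n$.

Let $\sigma$ be a strategy on $A\tto B$ and $\tau$ a strategy on $B\tto C$. An \textbf{interaction} of $\sigma$ and $\tau$ is a justified sequence $u$ on $(A\tto B)\tto C$ such that $u_{\restrict A,B}\in\sigma$, $u_{\restrict B,C}\in\tau$, and $u_{\restrict A,C}$ alternates in $A\tto C$. Pointers to deleted moves are dropped in the first two restrictions. The interaction is \textbf{passive} if $u_{\restrict A,C}$ has no $O$-move after its first move.

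\section{Pointer structures and agents}

\subsection{Visible pointer structures}

A \textbf{pointer structure} is what remains of a play with a single pointerless move when the names of the moves are forgotten. A nonempty one consists of positions $0,\dots,\ell$ and of a pointer $f(t)<t$ for each $t\ge1$, with $t-f(t)$ odd. Its length is $\ell+1$. Put
\[
V_{-1}=\emptyset,\qquad V_0=\{0\},\qquad V_t=V_{f(t)-1}\cup\{t\}\quad(t\ge1).
\]
This is the recursion that defines views. For even $t$, the set $V_t$ lists the $O$-moves in the $P$-view at $t$. For odd $t$, it lists the $P$-moves in the $O$-view at $t$.

\begin{definition}
Write $m_t=n$ for even $t$ and $m_t=p$ for odd $t$. The set $n\star_d p$ consists of the empty pointer structure and of those satisfying:
\begin{itemize}
\item[\textup{(V)}] $f(t+1)\in V_t$ for $0\le t<\ell$;
\item[\textup{(S)}] $|V_t|\le m_t$ for $0\le t\le\ell$;
\item[\textup{(D)}] from any position, pointers lead to $0$ in at most $d$ steps.
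\end{itemize}
We write $N_d(n,p)$ for the supremum of the lengths of its elements.
\end{definition}

Condition (V) is visibility for both players. Condition (S) says that $P$-views have length at most $2n$ and $O$-views have length at most $2p+1$. So this is the set $n\star_d p$ of \cite{C11,C15}. The following lemma, also found in \cite{C15}, relates it to strategies.

\begin{lemma}\label{passive}
Let $\sigma$ on $A\tto B$ and $\tau$ on $B\tto C$ be bounded of sizes at most $p$ and $n$ respectively, and let $B$ have depth at most $d-1$. Then every passive interaction $u$ of $\sigma$ and $\tau$ satisfies $|u|\le N_d(n,p)+1$.
\end{lemma}

\begin{proof}
Let $u$ be nonempty, so that $u_0$ is initial in $C$. The lengths of the three restrictions add up to $2|u|$, so $u_{\restrict A,C}$ has even length. By passivity it consists of $u_0$ and one $P$-move $u_k$. Just before $u_k$, the restrictions to $B,C$ and to $A,B$ have lengths $k$ and $k-1$, and $u_k$ extends the odd one. Both then await an $O$-move. Since a move of $B$ is a $P$-move in one of them, $u_k$ is the last move of $u$.

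It remains to check that $u_0\dots u_{k-1}$ gives an element of $n\star_d p$. Condition (D) holds because $u_1,\dots,u_{k-1}$ lie in $B$. Fix $t<k$. If $t$ is even, $u_0\dots u_t$ is an odd prefix of a play of $\tau$. If $t$ is odd, $u_1\dots u_t$ is an odd prefix of a play of $\sigma$, in which the moves that pointed to $u_0$ have no pointer. In both cases $V_t$ lists the $O$-moves in the $P$-view of this prefix. The strategy concerned plays $u_{t+1}$ next, producing a $P$-view of length $2|V_t|$. Its boundedness gives (S) and (V) at $t$.
\end{proof}

\subsection{Agents}

An \textbf{agent} is a finite unordered rooted tree with natural numbers on its nodes and edges. We write $n[\{e_1\}b_1,\dots,\{e_k\}b_k]$ for the agent with root label $n$ whose \emph{children} $b_i$ are attached by edges labelled $e_i$. The largest edge label of $a$ is $depth(a)$, its largest node label is $max(a)$, and its number of nodes is $|a|$.

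The agent $b\cdot_e c$ is $b$ with one more child $\{e\}c$ at its root. If $a$ has a positive root label, $a^-$ is $a$ with this label decreased by one. For such an $a$, and for any child $\{e\}b$ of $a$ with $e\ge1$, the reduction of \cite{C11} is
\[
a\ \leadsto\ b\cdot_{e-1}a^- .
\]
We write $N(a)$ for the supremum of the numbers of steps in $\leadsto$-chains from $a$.

\subsection{Simulation}

\begin{proposition}[Simulation]\label{sim}
If $n\star_d p$ has an element of length $\ell+1$, there is a chain $n[\{d\}p[\,]]=a_0\leadsto\dots\leadsto a_\ell$ in which $a_\ell$ has a positive root label.
\end{proposition}

\begin{proof}
Put $e_0=d$ and $e_t=e_{f(t)}-1$. These numbers are nonnegative by (D). By recursion on $t=-1,0,\dots,\ell$, define
\[
c_{t+1}=(m_t-|V_t|)\big[\,\{e_i\}c_i : i\in V_t\,\big].
\]
The root label is nonnegative by (S). For $t\ge0$, let $a_t$ be $c_{t+1}$ with its root label increased by one. Then $c_0=p[\,]$ and $a_0=n[\{d\}p[\,]]$.

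Let $0\le t<\ell$ and $j=f(t+1)$. By (V), $\{e_j\}c_j$ is a child of $a_t$, and $e_j=e_{t+1}+1$. Hence $a_t\leadsto c_j\cdot_{e_{t+1}}c_{t+1}$. This agent is $a_{t+1}$: its children are indexed by $V_{j-1}\cup\{t+1\}=V_{t+1}$, and its root label is $m_{j-1}-|V_{j-1}|=m_{t+1}-|V_{t+1}|+1$.
\end{proof}

\section{Length of reductions}

\subsection{Discarding the caller}

\begin{definition}
Let $r\ge1$. If $a$ has a positive root label, its $\to_r$-reducts are given by:
\begin{itemize}
\item \textsc{Skip.} $a\to_r a^-$.
\item \textsc{Call.} $a\to_r b\cdot_{e-1}a^-$, for each child $\{e\}b$ of $a$ with $e>r$.
\item \textsc{Jump.} $a\to_r b$, for each child $\{e\}b$ of $a$ with $e\le r$.
\end{itemize}
An agent with root label $0$ has no reduct. We write $H_r(a)\in\mathbb N\cup\{\infty\}$ for the supremum of the numbers of steps in $\to_r$-chains from $a$.
\end{definition}

We first compare $\leadsto$ with $\to_1$. Let $a^\circ$ be $a$ with all edges labelled $0$ removed, together with the subtrees below them.

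\begin{lemma}[Comparison lemma]\label{compare}
We have $N(a)\le H_1(a^\circ)$, and $N_d(n,p)\le H_1(n[\{d\}p[\,]])$ for $d\ge1$.
\end{lemma}

\begin{proof}
A step $a\leadsto a'$ along an edge labelled $e$ gives a step $a^\circ\to_1(a')^\circ$, by \textsc{Call} if $e\ge2$ and by \textsc{Jump} if $e=1$. This proves the first inequality. For the second, translate the chain of Proposition~\ref{sim} in this way and append a \textsc{Skip}, to obtain $\ell+1$ steps.
\end{proof}

The next lemma is the reason for introducing \textsc{Jump}.

\begin{lemma}[Sum lemma]\label{sum}
$H_r(b\cdot_r c)\le H_r(b)+H_r(c)$.
\end{lemma}

\begin{proof}
Take a $\to_r$-chain from $b\cdot_r c$. Colour the added edge red, as well as all the copies of it made along the chain. A step never alters the subtree below an edge that it keeps, so every red edge has label $r$ and has $c$ below it. Let $\bar a$ denote $a$ without its red edges and the subtrees below them. For the first agent of the chain, this is $b$.

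A step $a\to_r a'$ that does not follow a red edge gives a step $\bar a\to_r\overline{a'}$, by the same rule. A step that follows a red edge is a \textsc{Jump} to $c$, and $\bar a$ can perform a \textsc{Skip} in its place. So the chain has at most $H_r(b)$ steps up to and including the first step along a red edge, or in total if there is no such step. What remains is a chain from $c$.
\end{proof}

\begin{lemma}[Exponential lemma]\label{exp}
If $H_{r+1}(a)\le k$ with $k\in\mathbb N$, then $H_r(a)\le 2^k-1$.
\end{lemma}

\begin{proof}
By induction on $k$. If $a$ has root label $0$, then $H_r(a)=0$. Otherwise $k\ge1$, and by induction every $\to_{r+1}$-reduct of $a$ has $H_r\le2^{k-1}-1$.

The two relations differ only on edges labelled $r+1$. A $\to_r$-reduct of $a$ is therefore either a $\to_{r+1}$-reduct, or $b\cdot_r a^-$ for a child $\{r+1\}b$. In the second case, $b$ and $a^-$ are both $\to_{r+1}$-reducts of $a$, and Lemma~\ref{sum} applies. Hence
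\[
H_r(a)\le 1+2(2^{k-1}-1)=2^k-1.\qedhere
\]
\end{proof}

\begin{lemma}[Product lemma]\label{top}
Let $a$ have root label $n$ and edge labels at most $r+1$. If $K\ge0$ and $H_r(b)\le K$ for every child $b$ of $a$, then $H_r(a)\le n(K+1)$.
\end{lemma}

\begin{proof}
By induction on $n$, the case $n=0$ being clear. A reduct of $a$ is $a^-$, or a child $b$, or $b\cdot_r a^-$ for a child $b$. Lemma~\ref{sum} gives $H_r(a)\le1+K+H_r(a^-)$.
\end{proof}

\subsection{Upper bound}

\begin{theorem}[Upper bound]\label{main}
If $depth(a)\ge1$ and $max(a)\ge1$, then
\[
N(a)\le 2_{depth(a)-1}^{\,max(a)|a|-1}.
\]
For all $n,p\ge0$ and $d\ge2$,
\[
N_d(n,p)\le 2_{d-2}^{\,n(p+1)},
\]
and this inequality is strict when $d\ge3$.
\end{theorem}

\begin{proof}
Lemmas \ref{compare} and \ref{exp} do the same work in both parts, so we begin with the simpler second part. Lemma~\ref{top} gives $H_{d-1}(p[\,])\le p$, and then $H_{d-1}(n[\{d\}p[\,]])\le n(p+1)$. Apply Lemma~\ref{exp} $d-2$ times, and then Lemma~\ref{compare}. The inequality is strict as soon as Lemma~\ref{exp} has been used once.

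For the first part, put $D=depth(a)$ and $M=max(a)$, and let $h\le|a|$ be the largest number of nodes on a branch of $a$. If $D=1$, each $\leadsto$-step replaces $a^\circ$ by one of its children, so $N(a)\le h-1\le M|a|-1$.

Suppose $D\ge2$, and let $S_0=0$ and $S_{k+1}=M(S_k+1)$. Applying Lemma~\ref{top} from the leaves to the root gives $H_{D-1}(a^\circ)\le S_h$. Since $M\le2^{M-1}$, induction on $k\ge1$ gives $S_k\le2^{Mk-1}$: this holds for $S_1=M$, and then $S_{k+1}\le2^{M-1}2^{Mk}$. By Lemma~\ref{compare} and $D-2$ applications of Lemma~\ref{exp},
\[
N(a)\le H_1(a^\circ)\le 2_{D-2}^{\,S_h}\le 2_{D-1}^{\,Mh-1}\le 2_{D-1}^{\,M|a|-1}.\qedhere
\]
\end{proof}

\subsection{Application to strategies}

In \cite{C11}, the symbol $N_d(n,p)$ also stands for the maximal length of a passive interaction. The two quantities can differ by the final move, and \cite{C15} separates them as we have done. The bound holds in this second reading too, apart from boundary cases at depth $2$.

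\begin{corollary}
Under the hypotheses of Lemma~\ref{passive}, we have $|u|\le2_{d-2}^{\,n(p+1)}$ if $d\ge3$, or if $d=2$ and $p\ge2$. For $d=2$ and any $p$, we have $|u|\le2n+1$.
\end{corollary}

\begin{proof}
For $d\ge3$, combine Lemma~\ref{passive} with the strict inequality of Theorem~\ref{main}. Now consider an element of $n\star_2p$. By (D) and parity, an odd position $t$ points to $0$, so $V_t=\{t\}$ and (V) forces $f(t+1)=t$. It follows that $|V_{2k}|=k+1$, and (S) excludes the position $2n$. Hence $N_2(n,p)\le2n$ and $|u|\le2n+1$. This is at most $n(p+1)$ when $p\ge2$ and $n\ge1$. When $n=0$, the interaction $u$ is empty.
\end{proof}

For $d=2$ and $p=1$, the extra move cannot be avoided. Let $A$ and $C$ have single moves $\alpha$ and $\gamma$, and let $B$ consist of an initial move $\beta$ enabling a move $\beta'$. For $n\ge1$, the sequence $\gamma\,(\beta\beta')^{n-1}\beta\,\alpha$, where each $\beta'$ and $\alpha$ point to the preceding move, is a passive interaction between strategies of sizes $1$ and $n$. Its length is $2n+1=n(p+1)+1$. For $d=2$ and $p=0$, no move is played in $B$, so $|u|\le2$, and the bound $n(p+1)$ can fail only for $n=1$. Theorem~\ref{main} itself has no such exceptions.

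\section{Conclusion}

The whole tower comes from one inequality, $H_r<2^{H_{r+1}}$, and this follows from the fact that a \textsc{Jump} never returns. The proof also gives a little more than the theorem states. Since $S_h=M+M^2+\dots+M^h\le(M+1)^h$, the top exponent $max(a)|a|-1$ may be replaced by $h\log_2(M+1)$. Logarithmic refinements of this kind are already known \cite{C15,A}; here they require no further argument.

\begin{thebibliography}{99}

\bibitem{AK} K. Asada and N. Kobayashi. Pumping lemma for higher-order languages. In \emph{ICALP}, 2017. arXiv:1705.10699.

\bibitem{A} F. Aschieri. Game semantics and the geometry of backtracking: a new complexity analysis of interaction. \emph{Journal of Symbolic Logic}, 82(2), 2017. arXiv:1511.06260.

\bibitem{B} A. Beckmann. Exact bounds for lengths of reductions in typed $\lambda$-calculus. \emph{Journal of Symbolic Logic}, 66(3):1277--1285, 2001.

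\bibitem{C11} P. Clairambault. Estimation of the length of interactions in arena game semantics. In \emph{FoSSaCS}, 2011. arXiv:1112.3053.

\bibitem{C15} P. Clairambault. Bounding linear head reduction and visible interaction through skeletons. \emph{Logical Methods in Computer Science}, 11(2:6):1--48, 2015. arXiv:1503.04034.

\bibitem{Co} T. Coquand. A semantics of evidence for classical arithmetic. \emph{Journal of Symbolic Logic}, 60(1):325--337, 1995.

\bibitem{HO} J. M. E. Hyland and C.-H. L. Ong. On full abstraction for PCF: I, II, and III. \emph{Information and Computation}, 163(2):285--408, 2000.

\bibitem{P} P. Parys. Higher-order nonemptiness step by step. In \emph{FSTTCS}, 2020. arXiv:2009.08174.

\bibitem{S} H. Schwichtenberg. Complexity of normalization in the pure typed lambda-calculus. In \emph{The L.~E.~J. Brouwer Centenary Symposium}. North-Holland, 1982.

\end{thebibliography}

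\end{document}
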